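\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bl}{{\square}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Linear Independence and Schur-Positivity in Pattern Avoidance}
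\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The permutations avoiding a decreasing pattern form a basis of an exponentially small quotient of the group algebra of $S_n$, and their quasisymmetric function is the character of that quotient. We study how far these two facts extend.

We prove that linear independence holds for every pattern $\pi$: the $\pi$-avoiding permutations in $S_n$ are independent as operators on polynomials of degree $O(n)$. The whole group needs degree $\binom n2$, and the linear order is optimal. This is a linear-algebraic strengthening of the Stanley--Wilf bound.

The character formula is much more rigid. We show that $\sum f^\lambda s_\lambda$, summed over the $(a,b)$-hook, is the quasisymmetric function of a pattern class if and only if $ab\le1$. The case $a=b=1$ gives exactly two classes, which are new answers to the problem of Sagan and Woo. We also settle a question of Marmor on extremal intersecting families.
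\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $[n]:=\{1,\dots,n\}$, and let $S_n$ be the symmetric group, with elements in one-line notation. A permutation \emph{contains} the pattern $\pi$ if one of its subsequences is order-isomorphic to $\pi$, and \emph{avoids} $\pi$ otherwise. A \emph{class} is a set $\C$ of permutations closed under taking patterns, and $\C_n:=\C\cap S_n$. It is \emph{proper} if it omits some permutation. The class of permutations avoiding every member of $\Pi$ is denoted $\Av(\Pi)$. We put $\iota_k=12\dots k$ and $\delta_k=k\dots21$.

The basic enumerative fact about classes was conjectured by Stanley and Wilf. Marcus and Tardos proved it, using a reduction of Klazar~\cite{Klazar}.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm:MT}
For every proper class $\C$ there is an integer $c$ such that $|\C_n|\le c^n$ for all $n$.
\end{theorem}

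For $\C=\Av(\delta_{d+1})$, this bound comes from algebra in two ways.
\begin{enumerate}
\item[(I)] The set $\C_n$ is a basis of the image of $\mathbb{C}S_n$ in $\operatorname{End}\big((\mathbb{C}^d)^{\otimes n}\big)$; see~\cite{BaikRains,RSS}.
\item[(II)] The quasisymmetric generating function $\Q_n(\C)$, defined in Section~\ref{sec:prelim}, is the Frobenius characteristic of this image. That is, $\Q_n(\C)=\sum f^\lambda s_\lambda$, over all $\lambda\vdash n$ with at most $d$ rows; see~\cite[Section 2]{HPS}.
\end{enumerate}

Property (II) and the arc permutations of Elizalde and Roichman~\cite{ER} are basic examples for a problem of Sagan and Woo~\cite{Sagan}: find the classes for which $\Q_n(\C)$ is symmetric, or Schur-positive, for all $n$. Hamaker, Pawlowski and Sagan~\cite{HPS} solved it for patterns of length three, and Bloom and Sagan~\cite{BS} treated sets of at most two patterns. Marmor~\cite{Marmor} used the linear algebra method to show that, for $k\ge5$, a solution $\Av(\Pi)$ with $\Pi\subseteq S_k$ has $\Pi\subseteq\{\iota_k,\delta_k\}$ or $|\Pi|\ge k-1$. Le~\cite{Le} determined the cases of equality. In the direction of (I), Khoroshkin~\cite{Kh} recently developed a Gr\"obner theory in which certain classes are monomial bases of quotients of the group algebras.

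These works concern special sets of patterns. Our main result shows that the independence in (I) has a counterpart for every class.

\begin{theorem}\label{thm:indep}
Let $\C$ be a class, and let $c$ be a positive integer with $|\C_s|\le c^s$ for all $s$. For every $n\ge1$ and every field $\KK$, the elements of $\C_n$ are linearly independent as operators on each of the following spaces:
\begin{enumerate}
\item the polynomials in $\KK[x_1,\dots,x_n]$ of degree at most $32cn$;
\item the tensor space $(\KK^d)^{\otimes n}$, where $d=16c\,(1+\lfloor\log_2n\rfloor)$.
\end{enumerate}
\end{theorem}

The first space has dimension exponential in $n$ and depends on the class only through $c$. Thus a single sequence of exponentially small representations separates all linear combinations from each class of a given growth. The degree bound is optimal up to the constant $32$, as we show in Section~\ref{sec:indep}.

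\begin{corollary}\label{cor:proper}
A class $\C$ is proper if and only if there is a constant $K$ such that, for all $n$, the elements of $\C_n$ are linearly independent on polynomials of degree at most $Kn$.
\end{corollary}

The proof of the corollary uses Theorem~\ref{thm:MT}, so it strengthens that theorem without reproving it. The closest earlier result we know for arbitrary supports is due to Draisma, Kahle and Wiersig~\cite{DKW}: a nonzero polynomial vanishing on matrices of rank at most $d$ has at least $(d+1)!$ terms. Part (2) gives structural information instead. If a nonzero polynomial $\sum_{\sigma\in S_n}a_\sigma\prod_iX_{i,\sigma(i)}$ vanishes on matrices of rank $O_\pi(\log n)$, then some $\sigma$ with $a_\sigma\ne0$ contains $\pi$. This is analogous to the theorem of Frankl and Pach~\cite{FP} on supports of null designs.

We turn to (II). The natural generalization of a bound on the number of rows is the \emph{hook}
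\[
H(a,b):=\{\lambda\mid\lambda_{a+1}\le b\},\qquad\text{and we set}\qquad \Phi_{a,b}:=\sum_{\lambda\in H(a,b)}f^\lambda s_\lambda .
\]
By Berele and Regev~\cite{BR}, the degree $n$ part of $\Phi_{a,b}$ is the characteristic of the image of $\mathbb{C}S_n$ acting on the $n$th tensor power of the superspace $\mathbb{C}^{a|b}$.

\begin{definition}
A class $\C$ has \emph{type $(a,b)$} if $\Q_n(\C)$ is the degree $n$ part of $\Phi_{a,b}$ for all $n$.
\end{definition}

The Gr\"obner theory of~\cite{Kh} yields, for every hook, a class with the right cardinalities. Once descents are recorded, the picture changes.

\begin{theorem}\label{thm:hooks}
A class of type $(a,b)$ exists if and only if $ab\le1$. The only class of type $(a,0)$ is $\Av(\delta_{a+1})$, and the only class of type $(0,b)$ is $\Av(\iota_{b+1})$. There are exactly two classes of type $(1,1)$, namely
\[
\Z:=\Av(2314,2413,3142,3241)\qquad\text{and}\qquad\Z^r:=\Av(1423,2413,3142,4132).
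\]
\end{theorem}

In particular, $\Z$ is Schur-positive, with
\[
\Q_n(\Z)=\sum_{j=0}^{n-1}\binom{n-1}{j}s_{(n-j,1^j)} .
\]
It is not a union of Knuth classes, since it contains $2143$ but not $2413$. A symmetry of $\Z$ already appears among the classes associated with the central binomial coefficients (see~\cite{Guibert,Bruner}). Its Schur-positivity appears to be new.

Finally, we return to the extremal theorem behind Marmor's bound. A family $A_1,\dots,A_m$ is \emph{$(\ell_1,\ell_2)$-intersecting} if $|A_i\cap A_j|$ equals $\ell_1$ when $|i-j|=1$ and $\ell_2$ when $|i-j|\ge2$. Extending a theorem of Bose~\cite{Bose}, Marmor proved that a uniform such family of distinct subsets of $[n]$ has $m\le n$. The extremal families with $\ell_1=\ell_2$ are the symmetric designs. He found one other, and asked whether there are more \cite[Section 5.1]{Marmor}, having checked $n\le16$ by computer.

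\begin{theorem}\label{thm:extremal}
Let $n\ge3$, and let $A_1,\dots,A_n$ be distinct $k$-subsets of $[n]$ that are $(\ell_1,\ell_2)$-intersecting with $\ell_1\ne\ell_2$. Then $n=5$. Up to relabeling the points and complementing all the sets, the family is
\[
\{1,2\},\ \{3,4\},\ \{1,5\},\ \{2,3\},\ \{1,4\}.
\]
\end{theorem}

Section~\ref{sec:prelim} collects background. Sections~\ref{sec:indep}, \ref{sec:hooks} and~\ref{sec:extremal} prove the three theorems, and can be read independently. Section~\ref{sec:further} lists what remains open and disproves a conjecture from~\cite{HPS}.

\section{Preliminaries}\label{sec:prelim}

The \emph{descent set} of $\sigma\in S_n$ is $\Des(\sigma):=\{i\mid\sigma_i>\sigma_{i+1}\}$. Its \emph{descent word} has the letter $D$ in position $i$ if $i\in\Des(\sigma)$, and the letter $U$ otherwise. For a class $\C$, put
\[
\Q_n(\C):=\sum_{\sigma\in\C_n}F_{\Des(\sigma)},
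\]
where $F_S$ is the fundamental quasisymmetric function of degree $n$. The \emph{complement} $\sigma^c$ has entries $n+1-\sigma_i$, and the \emph{reverse} of $\sigma$ is $\sigma_n\dots\sigma_1$.

We follow~\cite[Chapter 7]{Stanley} for symmetric functions. Thus $f^\lambda$ counts the standard Young tableaux of shape $\lambda$, and $\langle\,,\rangle$ is the scalar product making the Schur functions orthonormal. Gessel's formula~\cite{Gessel} states that
\begin{equation}\label{eq:gessel}
s_\lambda=\sum_{T\in\mathrm{SYT}(\lambda)}F_{\Des(T)} .
\end{equation}
We use the following standard consequences.

First, cut $[n]$ into consecutive blocks and declare each block increasing or decreasing. Let $g$ be the product of a factor $h_m$ for each increasing block of size $m$ and a factor $e_m$ for each decreasing one. If $\Phi=\sum_Sc_SF_S$ is symmetric, then \eqref{eq:gessel} and the Pieri rules give
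\begin{equation}\label{eq:blocks}
\sum_Sc_S=\langle\Phi,g\rangle ,
\end{equation}
where $S$ ranges over the descent sets that agree with the declarations inside the blocks.

Second, transposing a tableau complements its descent set. Hence the complement of a class of type $(a,b)$ has type $(b,a)$.

Third, $s_{(n-j,1^j)}=\sum_{|S|=j}F_S$ and $f^{(n-j,1^j)}=\binom{n-1}j$. Hence a class has type $(1,1)$ exactly when it has $\binom{n-1}{|S|}$ members of length $n$ with descent set $S$, for all $n\ge1$ and $S\subseteq[n-1]$.

Lastly, for a fixed partition $\nu$, the hook length formula gives
\begin{equation}\label{eq:asym}
f^{(N,\nu)}\sim f^\nu N^{|\nu|}/|\nu|!\qquad(N\to\infty).
\end{equation}

\section{Proof of Theorem~\ref{thm:indep}}\label{sec:indep}

Fix $\C$ and $c$ as in the theorem, and put $L:=16c$. A \emph{partial matching} of size $s$ is a bijection $\tau:S\to T$ between $s$-subsets of $[n]$. Its \emph{pattern} is the corresponding element of $S_s$. We write $\sigma\supseteq\tau$ if $\sigma$ restricts to $\tau$.

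The first lemma says that fixing half of the entries can leave boundedly many options for each remaining entry. The tree in its proof is of the kind used by Littlestone~\cite{Littlestone} in learning theory.

\begin{lemma}\label{lem:fix}
Let $\emptyset\ne\B\subseteq\C_n$. There is a partial matching $\tau$ of size at most $n/2$ such that $\B_\tau:=\{\sigma\in\B\mid\sigma\supseteq\tau\}$ is nonempty and
\[
|\{\sigma(i)\mid\sigma\in\B_\tau\}|\le L\qquad\text{for all }i\in[n].
\]
\end{lemma}

\begin{proof}
Suppose not. We build a tree of partial matchings, with the empty matching as its root. At a node $\tau$ of size at most $n/2$ with $\B_\tau\neq\emptyset$, choose a position $i$ at which $\B_\tau$ takes more than $L$ values. This position is outside the domain of $\tau$. The children of $\tau$ are its extensions by $i\mapsto j$, one for each of these values $j$.

The tree has at least $L^s$ leaves, all of size $s:=\lfloor n/2\rfloor+1$. They are distinct, since two leaves disagree at the position chosen at their last common ancestor. Each leaf is a restriction of a member of $\C$, so it is determined by its domain, its image, and a pattern in $\C_s$. Since $n<2s$, we obtain
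\[
L^s\le\binom ns^2c^s\le4^nc^s<(16c)^s,
\]
a contradiction.
\end{proof}

For a function $a:\C_n\to\KK$ and colorings $u,v:[n]\to\NN=\{0,1,\dots\}$, define
\[
[a;u,v]:=\sum_{\sigma\in\C_n:\ v\circ\sigma=u}a(\sigma).
\]

\begin{proposition}\label{prop:color}
For every nonzero $a:\C_n\to\KK$ there are colorings $u,v$ with $[a;u,v]\ne0$ and
\begin{equation}\label{eq:decay}
|\{i\mid u(i)\ge jL\}|\le n/2^j\qquad\text{for all }j\ge0.
\end{equation}
\end{proposition}

\begin{proof}
The statement is unchanged by extending the field, so assume that $\KK$ is infinite. We use induction on $n$, the case $n=0$ being trivial.

Let $n\ge1$. Apply Lemma~\ref{lem:fix} to the support $\B$ of $a$, and let $\tau:S\to T$ be the resulting matching, of size $s\le n/2$. Put $J_i:=\{\sigma(i)\mid\sigma\in\B_\tau\}$. For an $n\times n$ matrix $M$ and a bijection $\rho:S\to T$, define
\[
a_M(\rho):=\sum_{\sigma\supseteq\rho}a(\sigma)\prod_{i\notin S}M_{i,\sigma(i)} .
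\]

Distinct elements of $\B_\tau$ contribute distinct monomials to $a_M(\tau)$. Hence $a_M(\tau)$ is a nonzero polynomial in the entries $M_{ij}$ with $j\in J_i$, and we may assign values to these entries so that it does not vanish. Choose distinct $z_1,\dots,z_n\in\KK$. Since $|J_i|\le L$, Lagrange interpolation extends the assignment to a matrix of the form
\begin{equation}\label{eq:rank}
M_{ij}=\sum_{t=0}^{L-1}p_{it}\,z_j^t .
\end{equation}

For this matrix, $a_M$ is a nonzero function on the bijections $S\to T$. It is supported on bijections whose pattern lies in $\C_s$. By induction, there are colorings $u'$ of $S$ and $v'$ of $T$ such that $u'$ satisfies \eqref{eq:decay} with $s$ in place of $n$, and
\begin{equation}\label{eq:nonzero}
0\ne\sum_{\rho:\ v'\circ\rho=u'}a_M(\rho)=\sum_{\substack{\sigma(S)=T\\ v'\circ\sigma=u'\text{ on }S}}a(\sigma)\prod_{i\notin S}M_{i,\sigma(i)} .
\end{equation}

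Substitute \eqref{eq:rank} and expand the product. Each term chooses an exponent $u(i)<L$ for every $i\notin S$, and thereby an exponent $v(j):=u(\sigma^{-1}(j))$ for every $j\notin T$. Extend these colorings by $u:=u'+L$ on $S$ and $v:=v'+L$ on $T$. The colors at least $L$ then occur exactly on $S$ and on $T$, so the condition $v\circ\sigma=u$ forces $\sigma(S)=T$. Thus the right side of \eqref{eq:nonzero} equals
\[
\sum_{u,v}\ \prod_{i\notin S}p_{i,u(i)}\prod_{j\notin T}z_j^{v(j)}\cdot[a;u,v],
\]
summed over all such extensions of $u'+L$ and $v'+L$. One of the numbers $[a;u,v]$ is therefore nonzero. For $j\ge1$ we have
\[
|\{i\mid u(i)\ge jL\}|=|\{i\in S\mid u'(i)\ge(j-1)L\}|\le s/2^{j-1}\le n/2^j,
\]
and \eqref{eq:decay} is trivial for $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $A=\sum_{\sigma\in\C_n}a(\sigma)\sigma$ be a nonzero element of $\KK S_n$, and take $u,v$ from Proposition~\ref{prop:color}. The permutation $\sigma$ sends $x^u:=\prod_ix_i^{u(i)}$ to $x^{u\circ\sigma^{-1}}$. So the coefficient of $x^v$ in $A\,x^u$ is $[a;u,v]\neq0$. By \eqref{eq:decay},
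\[
\deg x^u\le L\sum_i\big(1+\lfloor u(i)/L\rfloor\big)=L\sum_{j\ge0}|\{i\mid u(i)\ge jL\}|\le2Ln=32cn .
\]
This proves (1).

Taking $j=1+\lfloor\log_2n\rfloor$ in \eqref{eq:decay} shows that $u(i)<d$ for all $i$. The monomials with all exponents less than $d$ span a copy of $(\KK^d)^{\otimes n}$, which proves (2).
\end{proof}

Note that $[a;u,v]$ is the value of $\sum a(\sigma)\prod_iX_{i,\sigma(i)}$ at the $0/1$ matrix with $X_{ij}=1$ exactly when $u(i)=v(j)$. This matrix has rank at most $d$, which gives the statement about polynomials made in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:proper}]
One direction follows from Theorems~\ref{thm:MT} and~\ref{thm:indep}. For the other, we may take $K$ to be an integer. Independence gives $|\C_n|\le\binom{(K+1)n}{n}^2\le4^{(K+1)n}$, which is less than $n!$ for large $n$.
\end{proof}

\begin{remark}
The degree bound has the right order in both $c$ and $n$. Let $\C$ consist of the direct sums of permutations of length at most $m$, so that $|\C_s|\le(2m)^s$. Then $\C_n$ contains a Young subgroup $G\cong(S_m)^{\lfloor n/m\rfloor}$. The element $\sum_{g\in G}\sgn(g)g$ kills every monomial with two equal exponents in one block. It therefore kills all polynomials of degree less than $\lfloor n/m\rfloor\binom m2$.

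A pattern $\pi$ of length $m+1$ cannot be both a direct sum and a skew sum, so it is avoided by all of $G$ or by all of $G\delta_n$. Hence linear degree is necessary for every pattern of length at least three.
\end{remark}

\section{Proof of Theorem~\ref{thm:hooks}}\label{sec:hooks}

We first construct the classes of type $(1,1)$. We then show that a monotone run can be used to remove a row or a column from the hook. This reduces the rest of the theorem to permutations of length at most five.

\begin{lemma}\label{lem:Z}
The classes $\Z$ and $\Z^r$ have type $(1,1)$.
\end{lemma}

\begin{proof}
Reversal preserves the condition for type $(1,1)$ given in Section~\ref{sec:prelim}, so it suffices to treat $\Z$. A permutation lies in $\Z$ exactly when no entry is followed by three entries that are alternately above and below it, in either order.

We build the members of $\Z$ by adding a new first entry. For $\sigma\in S_n$, call $h\in[n-1]$ a \emph{lower cut} if the entries $1,\dots,h$ occupy the first $h$ positions, and an \emph{upper cut} if they occupy the last $h$ positions. No permutation has cuts of both kinds. If $\sigma\in\Z$, then adding a first entry of height $h+\frac12$ keeps it in $\Z$ exactly when $h$ is $0$, $n$, or a cut. Define the \emph{state} of $\sigma$ as its number of lower cuts minus its number of upper cuts.

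Suppose that $\sigma$ has state $s>0$, with cuts $h_1<\dots<h_s$. Then $\sigma_1\le h_1$, and the options are as follows.
\begin{itemize}
\item Taking $h=0$ creates an ascent and gives state $s+1$.
\item Taking $h=h_j$ creates a descent and gives state $s-j+1$.
\item Taking $h=n$ creates a descent and gives state $-1$.
\end{itemize}
Negative states behave symmetrically. The permutation $1$ has state $0$, and by induction no longer member of $\Z$ does.

Accordingly, define linear operators on formal sums of states by $U[0]=[1]$, $D[0]=[-1]$, and, for $s>0$,
\begin{align*}
U[s]&=[s+1],& D[s]&=[-1]+[1]+\dots+[s],\\
D[-s]&=[-s-1],& U[-s]&=[1]+[-1]+\dots+[-s].
\end{align*}
The number of members of $\Z$ with descent word $w$ is the sum of the coefficients of $w[0]$. For $s\ge0$,
\[
UD[s]=[-1]+[1]+\dots+[s+1]=DU[s],
\]
and the case $s<0$ is symmetric. So $U$ and $D$ commute, and the count for $w$ equals the count for its rearrangement $U^iD^j$. There are $\binom{i+j}j$ permutations with the latter word. All of them lie in $\Z$, because their patterns are unimodal and the four forbidden patterns are not.
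\end{proof}

\begin{definition}
A \emph{scheme} is a finite sequence of distinct real numbers and arrows $\up$, $\dn$. To \emph{fill} an arrow is to replace it with a possibly empty sequence of new numbers, increasing for $\up$ and decreasing for $\dn$. A scheme is \emph{allowed} by a class $\C$ if every way of filling all its arrows gives a sequence order-isomorphic to a member of $\C$. Otherwise it is \emph{forbidden}.

A \emph{frame} $\varphi$ is a sequence of blanks $\bl$ and arrows. If it has $k$ blanks and $\tau\in S_k$, then $\varphi(\tau)$ is the scheme obtained by writing $\tau$ in the blanks. We let $J(\varphi)$ be the set of $t\in[k-1]$ such that no arrow separates blanks $t$ and $t+1$.
\end{definition}

An allowed scheme stays allowed when a number is deleted or an arrow is filled.

\begin{lemma}\label{lem:frames}
Let $\C$ have type $(a,b)$. Let $\varphi$ be a frame with $k$ blanks, $i\le a$ arrows $\up$ and $j\le b$ arrows $\dn$, and write the degree $k$ part of $\Phi_{a-i,b-j}$ as $\sum_Rc_RF_R$. Then for every $S\subseteq J:=J(\varphi)$,
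\[
\big|\{\tau\in S_k\mid\varphi(\tau)\text{ is allowed},\ \Des(\tau)\cap J=S\}\big|=\sum_{R:\ R\cap J=S}c_R .
\]
\end{lemma}

\begin{proof}
We use induction on the number of arrows. With no arrows, this is the definition of type.

By inclusion-exclusion, it suffices to prove the identity with ``$=S$'' replaced by ``$\subseteq S$'' on both sides. The condition on $\tau$ then says that $\tau$ increases on the blocks of a composition $\alpha$ of $k$, and no block straddles an arrow. Let $m$ be the left side. By \eqref{eq:blocks}, the right side is $\langle\Phi_{a-i,b-j},h_\alpha\rangle$.

Suppose that $\varphi$ has an arrow $\up$, and replace it with $N$ blanks. Let $m_N$ count the allowed schemes on the new frame that increase on the blocks of $\alpha$ and on the new blanks. We estimate $m_N$ in two ways.

Each such scheme consists of a permutation $\tau\in S_k$ and a distribution of the $N$ new values among the $k+1$ gaps determined by the values of $\tau$. If $\varphi(\tau)$ is allowed, then all $\binom{N+k}k$ distributions are allowed. Otherwise, some filling of the chosen arrow, say by $N_0$ numbers, is forbidden. Every distribution with at least $N_0$ values in each gap contains this filling, so only $O(N^{k-1})$ distributions are allowed. Hence
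\[
m_N=m\,N^k/k!+o(N^k).
\]

On the other hand, induction and \eqref{eq:blocks} give $m_N=\langle\Phi_{a-i+1,b-j},h_\alpha h_N\rangle$. By the Pieri rule,
\[
m_N=\sum_{\mu\vdash k}\langle s_\mu,h_\alpha\rangle\sum_\lambda f^\lambda,
\]
where $\lambda\in H(a-i+1,b-j)$ and $\lambda/\mu$ is a horizontal strip of size $N$. Such a $\lambda$ has the form $(\lambda_1,\nu)$ with $\nu\subseteq\mu$. By \eqref{eq:asym}, only $\lambda=(N,\mu)$ contributes to order $N^k$. For large $N$, this partition lies in $H(a-i+1,b-j)$ exactly when $\mu\in H(a-i,b-j)$. Hence
\[
m_N=\langle\Phi_{a-i,b-j},h_\alpha\rangle\,N^k/k!+o(N^k),
\]
and the two estimates give the claim.

For an arrow $\dn$, require the new blanks to decrease, replace $h_N$ with $e_N$, and exchange the roles of rows and columns.
\end{proof}

Two special cases will be used repeatedly.

\begin{corollary}\label{cor:reduce}
Let $\C$ have type $(a,b)$.
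\begin{enumerate}
\item If $a\ge1$, the classes $\{\tau\mid\up\tau\text{ is allowed}\}$ and $\{\tau\mid\tau\up\text{ is allowed}\}$ have type $(a-1,b)$. If $b\ge1$, the corresponding classes for $\dn$ have type $(a,b-1)$.
\item Suppose that a frame as in Lemma~\ref{lem:frames} has two blanks, and $(a-i,b-j)$ is $(1,0)$ or $(0,1)$. Then exactly one of the two relative orders of its numbers is forbidden.
\end{enumerate}
\end{corollary}

\begin{lemma}\label{lem:unique}
The only classes of type $(1,1)$ are $\Z$ and $\Z^r$.
\end{lemma}

\begin{proof}
Let $\C$ have type $(1,1)$. Of the five permutations with descent word $UDU$, namely $1324$, $1423$, $2314$, $2413$ and $3412$, it omits exactly two. If it omits $\pi$, then $\pi_1\dn\pi_4$ is forbidden. By Corollary~\ref{cor:reduce}(2), the two omitted permutations agree on whether $\pi_1<\pi_4$, so neither is $3412$. The omitted pair is therefore one of
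\begin{align*}
P_1&=\{2314,2413\},&P_2&=\{1423,2413\},&P_3&=\{1324,1423\},\\
P_4&=\{1324,2314\},&P_5&=\{1423,2314\},&P_6&=\{1324,2413\}.
\end{align*}
The complement of $\C$ also has type $(1,1)$. So for some $i$ and $j$, the class $\C$ omits $P_i\cup P_j^c$, and its complement omits $P_j\cup P_i^c$.

There are $16$ permutations with descent word $UDUD$. Those containing each relevant pattern are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
1324&13254,\ 14253,\ 14352,\ 24351&4231&15342,\ 25341,\ 35241,\ 45231\\
1423&14253,\ 15243,\ 15342,\ 25341&4132&15243,\ 25143,\ 35142,\ 45132\\
2314&23154,\ 24153,\ 34152,\ 34251&3241&14352,\ 24351,\ 34251,\ 35241\\
2413&24153,\ 25143,\ 35142,\ 35241&3142&14253,\ 24153,\ 34152,\ 35142
\end{array}
\]
From these lists, the number $N_{ij}$ of the $16$ that avoid $P_i\cup P_j^c$ is given by
\[
(N_{ij})=\begin{pmatrix}
6&6&4&4&5&5\\
4&6&6&4&4&6\\
4&4&4&6&4&4\\
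6&4&0&4&3&3\\
4&5&3&4&2&5\\
6&5&3&4&5&4
\end{pmatrix}.
\]
A class of type $(1,1)$ contains $\binom42=6$ of them. Hence $N_{ij}\ge6$ and $N_{ji}\ge6$, which forces $i=j=1$ or $i=j=2$. Thus $\C\subseteq\Z$ or $\C\subseteq\Z^r$. Equality follows from Lemma~\ref{lem:Z}, by comparing cardinalities.
\end{proof}

A class of type $(a,0)$ omits $\delta_{a+1}$, since no tableau with at most $a$ rows has descent set $[a]$. By (II) and a comparison of cardinalities, it equals $\Av(\delta_{a+1})$. Taking complements settles type $(0,b)$. One more case decides all the others.

\begin{lemma}\label{lem:21}
There is no class of type $(2,1)$.
\end{lemma}

\begin{proof}
Suppose that $\C$ has type $(2,1)$. By Corollary~\ref{cor:reduce}(2), each of the frames
\[
\bl\up\bl\up,\qquad\bl\up\bl\dn,\qquad\bl\up\dn\bl,\qquad\bl\up\up\bl
\]
has exactly one forbidden order. We can identify it for the first two. The class $\{\tau\mid\tau\up\text{ is allowed}\}$ is $\Z$ or $\Z^r$, so $3142\up$ is forbidden, and hence so is $2\up1\up$. The class $\{\tau\mid\tau\dn\text{ is allowed}\}$ is $\Av(321)$, so $321\dn$ is forbidden, and hence so is $2\up1\dn$.

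Next, consider the schemes $p\up q_1q_2q_3$. Eight of them have $q_1>q_2<q_3$, and eight have $q_1<q_2>q_3$. By Lemma~\ref{lem:frames}, each group has $\binom31+\binom32=6$ allowed members, and so two forbidden ones.

A forbidden scheme in the first group arises by filling an arrow of $p\up q_1\up$, so it has $p>q_1$. It also arises from $p\up\dn q_3$, so the two forbidden schemes agree on whether $p<q_3$. Only one scheme in the group has $q_1<p<q_3$. Hence both have $p>q_1,q_3$, and therefore
\begin{equation}\label{eq:V}
4\up213\quad\text{and}\quad4\up312\quad\text{are forbidden.}
\end{equation}
The same argument applies to the second group, using $p\up q_1\dn$ and $p\up\up q_3$. It shows that
\begin{equation}\label{eq:Lambda}
\text{two of}\quad3\up142,\quad4\up132,\quad3\up241,\quad4\up231\quad\text{are forbidden.}
\end{equation}

Finally, consider the schemes $p\up\tau$ with $\tau\in S_4$ and $p\in\{\frac12,\frac32,\dots,\frac92\}$. By Lemma~\ref{lem:frames}, exactly $10$ of them are allowed when $\tau$ ranges over the permutations with descent word $DUD$, since $\binom42+\binom43=10$. The same holds for $UDU$, since $\binom41+\binom42=10$. In an allowed scheme, $\tau$ belongs to the class $\C':=\{\tau\mid\up\tau\text{ is allowed}\}$, which is $\Z$ or $\Z^r$.

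If $\C'=\Z$, use the word $DUD$, and put $(\tau_1,\tau_2,\tau_3):=(2143,4132,4231)$. If $\C'=\Z^r$, use $UDU$, and put $(\tau_1,\tau_2,\tau_3):=(3412,1324,2314)$. In each case these are all the members of $\C'$ with that word, so there are $15$ candidate schemes. We exclude six of them.
\begin{itemize}
\item The entries $1,2,3$ of $\tau_1$ form $213$ or $312$. By \eqref{eq:V}, the two schemes $p\up\tau_1$ with $p>3$ are forbidden.
\item Both $\tau_2$ and $\tau_3$ contain $213$ or $312$. By \eqref{eq:V}, the schemes $\frac92\up\tau_2$ and $\frac92\up\tau_3$ are forbidden.
\item The entries $1,2,3$ form $132$ in $\tau_2$ and $231$ in $\tau_3$. Delete the entry $4$ from the four schemes $p\up\tau_2$, $p\up\tau_3$ with $p\in\{\frac52,\frac72\}$. This gives the four schemes in \eqref{eq:Lambda}, so at least two more candidates are forbidden.
\end{itemize}
At most $9$ candidates remain, a contradiction.
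\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hooks}]
The cases with $ab\le1$ were settled above. Suppose that a class of type $(a,b)$ exists with $ab\ge2$. Taking complements if necessary, assume that $a\ge2$ and $b\ge1$. Repeated use of Corollary~\ref{cor:reduce}(1) then gives a class of type $(2,1)$, contradicting Lemma~\ref{lem:21}.
\end{proof}

\section{Proof of Theorem~\ref{thm:extremal}}\label{sec:extremal}

Complementing all the sets preserves the hypotheses, so assume that $k\le n/2$.

Suppose first that $n\le5$. Since $k=1$ would give $\ell_1=\ell_2$, we have $k=2$ and $\{\ell_1,\ell_2\}=\{0,1\}$. If $\ell_2=0$, the sets are the edges of a path, which needs $n+1$ points. If $\ell_1=0$, we may take $A_1=\{1,2\}$, $A_2=\{3,4\}$ and $A_3=\{1,5\}$. Then $n=5$, and $A_4=\{2,3\}$ and $A_5=\{1,4\}$ are forced, up to exchanging $3$ and $4$.

From now on let $n\ge6$; we derive a contradiction. Put
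\[
p:=k-\ell_2,\qquad q:=\ell_1-\ell_2\ne0,\qquad\Delta:=k^2-n\ell_2 ,
\]
so that $1\le p\le n/2$. Let $P$ be the adjacency matrix of the path on $[n]$, let $\one$ be the all-ones vector, and put $T:=pI+qP$. As in~\cite{Marmor}, we study the family through this tridiagonal matrix. The centered indicator vectors $\one_{A_i}-\frac kn\one$ have Gram matrix
\[
G=T-\tfrac\Delta n\one\one^t .
\]
These $n$ vectors lie in a hyperplane, so $G$ is positive semidefinite and singular.

\begin{lemma}\label{lem:dominant}
We have $2|q|\le p$.
\end{lemma}

\begin{proof}
Suppose that $2|q|\ge p+1$. Every vector $x$ orthogonal to $\one$ satisfies $x^tTx=x^tGx\ge0$.

If $q>0$, let $r\in\{n-1,n\}$ be even, and let $x$ have $r$ alternating entries $\pm1$, followed by a zero if $r<n$. Then $rp\ge2(r-1)q\ge(r-1)(p+1)$. This gives $p\ge n-2>n/2$, which is false.

Let $q<0$. Each point lies in at most $n^2/4$ of the symmetric differences $A_i\triangle A_j$, so
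\[
(n-1)(np+2|q|)=\sum_{i<j}|A_i\triangle A_j|\le n^3/4 .
\]
Hence $(n+1)p+1\le\frac{n^3}{4(n-1)}<\frac{n(n+1)}4+1$, and $4p<n$. Let $x$ consist of $\lfloor n/2\rfloor$ entries $1$, then a zero if $n$ is odd, then $\lfloor n/2\rfloor$ entries $-1$. We obtain
\[
2\lfloor n/2\rfloor\,p\ge2|q|(n-3)\ge(p+1)(n-3).
\]
For odd $n$ this says $2p\ge n-3$, which contradicts $4p<n$. For even $n$ it says $3p\ge n-3$. Together with $4p\le n-2$, this forces $n=6$ and $p=1$. But then $x=(1,2,1,-1,-2,-1)$ gives $x^tTx=12-14|q|<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
The eigenvalues of $P$ lie in $(-2,2)$, so $T$ is positive definite by Lemma~\ref{lem:dominant}. Let $y:=T^{-1}\one$ and $s:=\one^ty>0$. A nonzero vector in the kernel of $G$ must be a multiple of $y$, and therefore $\Delta s=n$.

By symmetry, $y_1=y_n$. Summing the coordinates of $Ty=\one$ gives $(p+2q)s-2qy_1=n$. In terms of the integer $\varepsilon:=p+2q-\Delta$, we thus have
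\begin{equation}\label{eq:eps}
\varepsilon s=2qy_1\qquad\text{and}\qquad n\varepsilon-2q=\one^tG\one\ge0 .
\end{equation}

If $q<0$, then $y=p^{-1}\sum_{j\ge0}(|q|P/p)^j\one$ has positive entries. The first relation in \eqref{eq:eps} gives $\varepsilon\le-1$, and the second then gives $2|q|\ge n$. This contradicts $2|q|\le p\le n/2$.

If $q>0$, the second relation gives $\varepsilon\ge1$. Hence $0<\Delta<2p\le n$, so $s>1$ and $2qy_1=\varepsilon s>1$. Now put $z_i:=1-(p+2q)y_i$ for $i\in[n]$, and $z_0=z_{n+1}:=1$. The equation $Ty=\one$ becomes $pz_i=-q(z_{i-1}+z_{i+1})$. Since $2q\le p$, the sequence $|z_i|$ is convex, so $|z_i|\le1$ and $y_i\ge0$ for all $i$. Therefore $2qy_1\le py_1+qy_2=1$, a contradiction.
\end{proof}

\section{Further remarks and open problems}\label{sec:further}

\subsection{Tensor space of bounded dimension}
For decreasing patterns, (I) holds with $d$ independent of $n$. We were not able to remove the logarithm from Theorem~\ref{thm:indep}(2) in general.

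\begin{question}
Is there, for every pattern $\pi$, a constant $d$ such that the $\pi$-avoiding permutations in $S_n$ are linearly independent on $(\mathbb{C}^d)^{\otimes n}$ for all $n$?
\end{question}

Proposition~\ref{prop:color} comes close: for each $\epsilon>0$, its colorings use $O_\pi(\log(1/\epsilon))$ colors on all but $\epsilon n$ positions.

\subsection{Schur-positive classes}
Theorem~\ref{thm:hooks} classifies the Schur-positive classes whose functions are the $\Phi_{a,b}$. It does not solve the problem of Sagan and Woo in general.

Each pattern defining $\Z$ contains both $231$ and $213$, and each pattern defining $\Z^r$ contains both $132$ and $312$. Together with the monotone case, this shows that every class avoiding a pattern of length three lies in a proper Schur-positive class.

\begin{question}
Which proper classes are contained in a proper Schur-positive class?
\end{question}

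\subsection{Shuffles}
For sets of patterns $\Pi$ and $\Pi'$, let $\Pi\shuffle\Pi'$ be the set of shuffles of a member of $\Pi$ with a member of $\Pi'$ shifted above it. Abbreviate $\Q_n(\Av(\Pi))$ to $Q_n(\Pi)$. Hamaker, Pawlowski and Sagan~\cite[Section 3]{HPS} proved that
\[
Q_n(\Pi\shuffle\Pi')=Q_n(\Pi')+\sum_{k=0}^{n-1}Q_k(\Pi)\big(s_1Q_{n-k-1}(\Pi')-Q_{n-k}(\Pi')\big).
\]
They conjectured that $\Av(\Pi\shuffle\Pi')$ is Schur-positive whenever $\Av(\Pi)$ and $\Av(\Pi')$ are. Classes supported on hooks in small degrees give a counterexample.

\begin{proposition}
There is a finite set $\Pi$ such that $Q_n(\Pi)$ is Schur-positive for all $n$, but $Q_{12}(\Pi\shuffle\Pi)$ is not.
\end{proposition}

\begin{proof}
There is exactly one layered permutation (direct sum of decreasing permutations) of each length and descent set. The five standard tableaux of shape $(3,3)$ have distinct descent sets. Let $\C$ consist of all layered permutations of length at most $5$ and the five of length $6$ with these descent sets. This is a class, and it equals $\Av(\Pi)$, where $\Pi$ is the set of permutations of length at most $7$ outside $\C$.

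For $1\le n\le5$ we have $Q_n(\Pi)=\sum_js_{(n-j,1^j)}$. Also $Q_6(\Pi)=s_{(3,3)}$, and $Q_n(\Pi)=0$ for $n\ge7$. The formula above gives
\[
Q_{12}(\Pi\shuffle\Pi)=\big(2s_1Q_5(\Pi)-s_{(3,3)}\big)\,s_{(3,3)} .
\]
Since $s_{(3,3,3,3)/(3,3)}=s_{(3,3)}$, the coefficient of $s_{(3,3,3,3)}$ is $2\langle Q_5(\Pi),s_{(3,2)}\rangle-1=-1$.
\end{proof}

\end{document}
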